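\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\ii}{\mathbf i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Mag}{Mag}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
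\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title[The Magnus representation and the Birman--Craggs homomorphisms]
{The Magnus representation, higher signatures, and the Birman--Craggs homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every genus $g\ge3$ the Birman--Craggs homomorphisms of the Torelli group factor through the Magnus representation. Thus the Rochlin invariant of a homology sphere depends only on the action of its gluing map on the maximal metabelian quotient of the surface group, and the Torelli group has the same integral abelianization as its Magnus image. This settles the Rochlin case of a problem of S.~Morita, who asked whether the Magnus representation detects the core of the Casson invariant. We express the Casson invariant of an element of the Magnus kernel through the higher signatures of an explicit Hermitian matrix, and deduce that the Magnus representation determines the Casson invariant modulo $48$. We do not decide whether it determines the integer itself in all genera.
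\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the three-dimensional information that can be recovered from the action of a mapping class on the homology of the universal abelian cover of a surface. Our approach is to let the coefficients vary over the torus of all unitary characters. A relation among the resulting matrices then becomes a vector bundle, and the Chern classes of this bundle constrain the Casson invariant.

Let $\Sigma_g^1$ be a compact oriented surface of genus $g\ge3$ with one boundary component, and let $\Sigma_g$ be the corresponding closed surface. Write $\pi$ and $\bar\pi$ for their fundamental groups, $\Mod_g^1$ and $\Mod_g$ for their mapping class groups, and $H$ for their first integral homology. The \emph{Torelli groups} $\I_g^1$ and $\I_g$ are the kernels of the actions on $H$. The \emph{Magnus representation}
\[
r:\I_g^1\to\GL_{2g}(\Z[H])
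\]
records the action on the metabelian quotient $\pi/\pi''$ (see Section \ref{subsection:magnus}). The \emph{Magnus kernels} are
\[
\Mag_g^1=\ker r,\qquad \Mag_g=\ker\big(\Mod_g\to\Out(\bar\pi/\bar\pi'')\big).
\]
M.~Suzuki \cite{suzuki} discovered that $\Mag_g^1$ is nontrivial, and T.~Church and B.~Farb \cite{churchfarb} showed that its abelianization has infinite rank.

Given a Heegaard embedding $\iota:\Sigma_g\to S^3$, regluing by a Torelli element $f$ produces a homology sphere. Let $\lambda_\iota(f)$ be its Casson invariant. The reduction of $\lambda_\iota(f)$ modulo $2$ is the Rochlin invariant, and the maps $\lambda_\iota \bmod 2$ are the \emph{Birman--Craggs homomorphisms} \cite{bc}. S.~Morita \cite{morita89} showed that on the group $\K_g^1$ generated by separating twists, $\lambda_\iota$ is determined by the action on a nilpotent quotient of $\pi$ together with one further homomorphism $d:\K_g^1\to\Z$, the \emph{core} of the Casson invariant. The core is the secondary characteristic class associated with the first Mumford--Morita--Miller class.

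It is hard to see $d$ in the action on $\pi$. R.~Hain \cite{hain} proved that no nilpotent quotient of $\pi$ determines the Casson invariant. Q.~Faes \cite{faes} showed that the quotient of nilpotency class four does not even determine the Rochlin invariant. In \cite[\S3]{morita06}, Morita asked whether the Magnus representation detects the core. This amounts to asking whether $\lambda_\iota$ vanishes on the Magnus kernel.

Our first result computes $\lambda_\iota$ on this kernel. Let $\T=\Hom(H,U(1))$, so that $H^*(\T;\Z)=\wedge^*H$. Let $\theta\in\wedge^2H$ be the symplectic class, and orient $\T$ by $\theta^g$. An invertible Hermitian matrix $Q$ over $\C[H]$ can be evaluated at each point of $\T$, and its positive eigenspaces form a vector bundle $Q^+\to\T$. The components of $\ch(Q^+)$ are, up to normalization, the \emph{higher signatures} of $Q$.

\begin{maintheorem}[The Casson invariant as a higher signature]\label{theorem:A}
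Let $\phi\in\Mag_g^1$, and write $\phi=T_{\gamma_1}^{\eps_1}\cdots T_{\gamma_n}^{\eps_n}$ with each $\gamma_i$ separating and $\eps_i=\pm1$. Let $u_i$ be a lift of $\gamma_i$ to the universal abelian cover, and let $Q$ be the Hermitian matrix with
\begin{equation}\label{equation:Q}
Q_{ii}=\eps_i,\qquad Q_{ij}=-\tfrac12\pair{u_j,u_i}\quad(i<j),
\end{equation}
where $\pair{\cdot,\cdot}$ is the $\Z[H]$-valued intersection form. Then $Q$ is invertible over $\Z[\frac12][H]$, and for every $\iota$,
\[
\lambda_\iota(\phi)=\pm\frac14\sum_{m\ge2}(m-1)\,(2m)!\int_\T\ch_{2m}(Q^+)\,e^\theta .
\]
\end{maintheorem}

Here and below, $\pm$ denotes a sign that depends only on orientation conventions. The sum begins in cohomological degree eight, and this forces it to be highly divisible.

\begin{maintheorem}[The Casson invariant modulo $48$]\label{theorem:B}
If $f,f'\in\I_g$ induce the same outer automorphism of $\bar\pi/\bar\pi''$, then
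\[
\lambda_\iota(f)\equiv\lambda_\iota(f')\pmod{48}
\]
for every Heegaard embedding $\iota$. In particular this holds for $f,f'\in\I_g^1$ with $r(f)=r(f')$. Moreover $d(\Mag_g^1)\subseteq1152\,\Z$.
\end{maintheorem}

For example, the Poincar\'e sphere cannot be obtained from a Heegaard splitting of $S^3$ by regluing with an element of the Magnus kernel. By contrast, Faes \cite{faes} obtained every homology sphere using mapping classes that act trivially on the class four quotient of $\pi$.

D.~Johnson \cite{johnsonBC} assembled the Birman--Craggs homomorphisms into a single map $\sigma$. In \cite{johnsoniii} he showed that $\sigma$ and the Johnson homomorphism together give the abelianization of the Torelli group; see \cite{bmp} for a recent new proof. The Johnson homomorphism is the first-order part of $r$, whereas $\sigma$ is defined by means of spin $4$-manifolds. It too turns out to be a function of the Magnus matrix.

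\begin{maintheorem}[The Birman--Craggs homomorphisms are metabelian]\label{theorem:C}
The Birman--Craggs--Johnson homomorphism $\sigma$ vanishes on $\Mag_g^1$ and on $\Mag_g$. Consequently
\[
\Mag_g^1\le[\I_g^1,\I_g^1],\qquad \Mag_g\le[\I_g,\I_g],
\]
and $r$ induces an isomorphism $H_1(\I_g^1;\Z)\cong H_1(r(\I_g^1);\Z)$.
\end{maintheorem}

Theorem \ref{theorem:C} answers Morita's question completely for the Rochlin invariant. For the Casson invariant our answer is partial. Theorem \ref{theorem:A} turns the question into the vanishing of a specific higher signature, and we do not know whether that signature is always zero.

The proofs combine Chern classes, the group $K_2$ of a Laurent polynomial ring, and spectral flow. Several of the underlying ideas come from elsewhere. Studying twisted signatures in a family over $\T$ is the method of Lusztig \cite{lusztig}. Our bundle is a topological counterpart of the Picard bundle on a Jacobian \cite{mattuck}, and extracting relations from Chern classes that vanish for reasons of rank is a standard technique for tautological rings; see for instance \cite{rw}. The comparison with $Q$ is a parametrized form of Meyer's relation between signatures and Chern classes \cite{meyer}. What is needed here is to carry out these arguments when the relation holds only among matrices, so that there is no family of surfaces to which an index theorem could be applied.

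Section \ref{section:prelim} collects what we need about the Magnus representation, the Casson invariant and Hermitian forms over $\C[H]$. Section \ref{section:bundle} constructs the vector bundle of a relation. Sections \ref{section:A}, \ref{section:B} and \ref{section:C} prove the three theorems in turn.

\section{Preliminaries}\label{section:prelim}

\subsection{The Magnus representation and the intersection form}\label{subsection:magnus}
Set $R=\Z[H]$, with augmentation ideal $I$ and involution $\bar h=h^{-1}$. We identify $I/I^2$ with $H$ by $h-1\mapsto h$, and write $\dot v\in H$ for the class of $v\in I$. The involution acts by $-1$ on $I/I^2$. The intersection form on $H$ is denoted $\omega$.

Choose a basepoint $*\in\partial\Sigma_g^1$ and a standard basis $A_i,B_i$ of $\pi$, with boundary word $\zeta=\prod_i[A_i,B_i]$ and homology classes $a_i,b_i$. Thus $\theta=\sum_i a_i\wedge b_i$. Let $M$ be the first homology of the universal abelian cover relative to the preimage of $*$. Lifting loops gives a map $x\mapsto\hat x$ from $\pi$ to $M$ with $\widehat{xy}=\hat x+[x]\hat y$, and hence
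\begin{equation}\label{equation:commutator}
\widehat{[x,y]}=(1-[y])\,\hat x+([x]-1)\,\hat y .
\end{equation}
The $R$-module $M$ is free on $\hat A_i,\hat B_i$. We call this basis $e_1,\dots,e_{2g}$, and use the same letters for its image in $M/IM=H$. The boundary map $\partial:M\to R$ sends $\hat x$ to $[x]-1$. Its kernel, the module of \emph{cycles}, is $\pi'/\pi''$ and lies in $IM$. The Magnus representation is defined by $r(\phi)\hat x=\widehat{\phi(x)}$. Put $\delta=\hat\zeta$.

There are two equivariant intersection forms $\pair{\cdot,\cdot}_\pm:M\times M\to R$, obtained by sliding the endpoints of the second argument along the boundary in either direction. They go back to Papakyriakopoulos. We use the account of Church and Pixton \cite[\S\S3--4]{cp}, and work with the average
\[
\pair{\cdot,\cdot}=\tfrac12\big(\pair{\cdot,\cdot}_++\pair{\cdot,\cdot}_-\big).
\]

\begin{proposition}[The intersection form]\label{proposition:form}\leavevmode
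\begin{enumerate}[(i)]
\item The form $\pair{\cdot,\cdot}$ is linear in the first variable, skew-Hermitian and preserved by $r(\I_g^1)$. It reduces to $\omega$ modulo $I$.
\item $\pair{x,y}_+-\pair{x,y}_-=\partial x\,\overline{\partial y}$. In particular $\pair{x,y}\in R$ if $x$ or $y$ is a cycle.
\item $\pair{x,\delta}=\partial x$.
\item If $u$ is a lift of a separating simple closed curve $\gamma$, then $\partial u=0$, $\pair{u,u}=0$, and $r(T_\gamma)x=x+\pair{x,u}u$.
\end{enumerate}
\end{proposition}

Part (iv) fixes our convention for the direction of Dehn twists. Call $u\in M$ an \emph{isotropic cycle} if $\partial u=0$ and $\pair{u,u}=0$. For such $u$ and real $s$, the \emph{transvections}
\[
t_u^s(x)=x+s\pair{x,u}u
\]
form a one-parameter group that preserves $\pair{\cdot,\cdot}$ and fixes $\delta$. Write $u=\sum_kv_ke_k$ and $w_k=\pair{e_k,u}$. Then the matrix of $t_u=t_u^1$ is $1+vw$, where the column $v$ and the row $w$ have entries in $I$ and satisfy $wv=0$. Moreover
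\begin{equation}\label{equation:wdot}
\dot w_k=-\sum_l\omega(e_k,e_l)\,\dot v_l .
\end{equation}

\begin{definition}
For an isotropic cycle $u$, set
\[
\beta(u)=\tfrac12\sum_{k,l}\omega(e_k,e_l)\,\dot v_k\wedge\dot v_l\in\wedge^2H,
\qquad h(u)=\int_\T\beta(u)\,e^\theta=\omega(\beta(u))\in\Z .
\]
\end{definition}

These quantities do not depend on the basis. Suppose that $u$ lifts a curve bounding a subsurface of genus $h$, with symplectic basis $x_p,y_p$. By \eqref{equation:commutator}, for a suitable orientation of the curve,
\begin{equation}\label{equation:udot}
\sum_k\dot v_k\otimes e_k=\sum_{p=1}^h(x_p\otimes y_p-y_p\otimes x_p).
\end{equation}
Therefore $\beta(u)=\sum_px_p\wedge y_p$, and $h(u)$ is the genus $h$.

\subsection{The Casson invariant and separating twists}
Let $\Gamma_k\pi$ denote the lower central series, with $\Gamma_1\pi=\pi$. We regard $\lambda_\iota$ as a function on $\I_g^1$ by means of the map $\I_g^1\to\I_g$.

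\begin{theorem}[Johnson \cite{johnsonii}, Morita \cite{morita89,morita91}]\label{theorem:morita}\leavevmode
\begin{enumerate}[(i)]
\item $\K_g^1$ is the kernel of the action of $\Mod_g^1$ on $\pi/\Gamma_3\pi$.
\item There is a homomorphism $d:\K_g^1\to\Z$ taking the value $4h(h-1)$ on each separating twist of genus $h$.
\item If $\phi$ acts trivially on $\pi/\Gamma_4\pi$, then $\lambda_\iota(\phi)=\pm d(\phi)/24$ for every $\iota$.
\item If $\phi\in\K_g^1$ and $f\in\I_g^1$, then $\lambda_\iota(\phi f)=\lambda_\iota(\phi)+\lambda_\iota(f)$.
\end{enumerate}
\end{theorem}

The following consequence of Morita's work is the form in which we will use it.

\begin{lemma}\label{lemma:genus}
Suppose that $\phi\in\I_g^1$ and $r(\phi)\equiv1\pmod{I^3}$. Then $\phi\in\K_g^1$. If $\phi=\prod_iT_{\gamma_i}^{\eps_i}$ with $\gamma_i$ separating of genus $h_i$, then
\[
d(\phi)=-6\sum_i\eps_ih_i,\qquad \lambda_\iota(\phi)=\pm\frac14\sum_i\eps_ih_i .
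\]
\end{lemma}

\begin{proof}
By \eqref{equation:commutator}, lifting induces nonzero $\GL(H)$-equivariant maps
\[
\Gamma_k\pi/\Gamma_{k+1}\pi\to I^{k-1}M/I^kM.
\]
For $k=2,3$ the source is torsion-free and rationally irreducible, so these maps are injective. The lift of $\phi(x)x^{-1}$ is $r(\phi)\hat x-\hat x\in I^3M$. Hence $\phi$ acts trivially on $\pi/\Gamma_4\pi$, and in particular $\phi\in\K_g^1$.

Let $u_i=\sum_kv_k^{(i)}e_k$ lift $\gamma_i$. Modulo $I^3$ we have $r(\phi)-1=\sum_i\eps_i(t_{u_i}-1)$. By \eqref{equation:wdot} and the nondegeneracy of $\omega$,
\[
\sum_i\eps_i\,\dot v_k^{(i)}\dot v_l^{(i)}=0\quad\text{in }I^2/I^3=\Sym^2H,\ \text{for all }k,l .
\]
Pair this with $e_ke_l$ using $\omega$, and sum over $k,l$. The contribution of each curve is independent of the basis. By \eqref{equation:udot}, a curve of genus $h$ contributes
\[
\sum_{k,l}\big(\omega(\dot v_k,e_k)\,\omega(\dot v_l,e_l)+\omega(\dot v_k,e_l)\,\omega(\dot v_l,e_k)\big)=4h^2+2h .
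\]
Thus $\sum_i\eps_i(4h_i^2+2h_i)=0$. Since $4h(h-1)=(4h^2+2h)-6h$, the lemma follows from Theorem \ref{theorem:morita}.
\end{proof}

\subsection{Hermitian forms over $\C[H]$}
The assignment $Q\mapsto[Q^+]-[Q^-]$ defines a homomorphism from the Witt group of nonsingular Hermitian forms over $\C[H]$ to $K^0(\T)$. The first assertion below is the Laurent splitting theorem of Novikov and Ranicki \cite{ranicki73,ranicki86}. The second is Lusztig's index formula \cite{lusztig} for a torus, together with the agreement of algebraic and analytic signatures \cite{km}.

\begin{theorem}[Novikov, Ranicki, Lusztig]\label{theorem:witt}
The Witt group of $\C[H]$ is generated by the symmetric signatures of the even-dimensional coordinate subtori of $K(H,1)$. The image in $K^0(\T)$ of the generator belonging to $e_{p_1},\dots,e_{p_{2k}}$ has Chern character $\pm2^k\,e_{p_1}\wedge\dots\wedge e_{p_{2k}}$.
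\end{theorem}

Since $Q^+\oplus Q^-$ is trivial, it follows that for every invertible Hermitian matrix $Q$ over $\C[H]$,
\begin{equation}\label{equation:divisible}
\ch_k(Q^+)\in2^{k-1}H^{2k}(\T;\Z)\qquad(k\ge1).
\end{equation}

\section{The vector bundle of a relation}\label{section:bundle}

Specializing $M$ at each character $\chi\in\T$ gives a trivial complex vector bundle of rank $2g$ over $\T$, which we also call $M$. If $\ii$ is either square root of $-1$, then $\ii\pair{\cdot,\cdot}$ is a Hermitian form on this bundle. A bundle with a nondegenerate Hermitian form splits orthogonally into a positive and a negative part, uniquely up to homotopy. A nonzero isotropic vector has nonzero component in each part.

\begin{proposition}\label{proposition:Mplus}
The form $\ii\pair{\cdot,\cdot}$ is nondegenerate of signature $(g,g)$ at every point of $\T$. For one of the two choices of $\ii$, the positive part $M^+$ has total Chern class $e^\theta$.
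\end{proposition}

\begin{proof}
Let $M_j$ be spanned by $\hat A_j,\hat B_j$, and put
\[
\delta_j=(1-b_j)\hat A_j+(a_j-1)\hat B_j,
\]
so that $\delta=\sum_j\delta_j$. The loops $A_j,B_j$ lie in one-holed tori that meet only at $*$, where they appear in the order $1,\dots,g$. Sliding the basepoint towards the last of these moves the $j$th handle off the $i$th whenever $i<j$. So one of the forms $\pair{\cdot,\cdot}_\pm$ vanishes on $M_i\times M_j$ for all $i<j$. By Proposition \ref{proposition:form}(ii), there is $\kappa\in\{\frac12,-\frac12\}$ with
\[
\pair{y,x}=\kappa\,\partial y\,\overline{\partial x}\qquad(y\in M_i,\ x\in M_j,\ i<j).
\]
Hence $\delta_j$ is orthogonal to $M_i$ for $i\ne j$, and $\pair{x,\delta_j}=\partial x$ for $x\in M_j$. It follows that the triangular change of basis
\[
x\mapsto x-\kappa\,\partial x\,(\delta_1+\dots+\delta_{j-1})\qquad(x\in M_j)
\]
identifies the orthogonal direct sum of the $M_j$ with $M$.

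The form on $M_j$ involves only the variables $a_j,b_j$. Let $\T_j\subset\T$ be the subtorus on which $\chi(a_j)=\chi(b_j)=1$. Off $\T_j$, the vector $\delta_j$ is nonzero and isotropic, and $\pair{\cdot,\delta_j}=\partial$ is nonzero on $M_j$. On $\T_j$, the form is the complexified intersection form of a torus. In both cases $M_j$ is nondegenerate of signature $(1,1)$.

The positive component of $\delta_j$ is a section of the line bundle $M_j^+$ that vanishes exactly on $\T_j$. If $p,q$ are the arguments of $\chi(a_j),\chi(b_j)$, then to first order $\delta_j$ is a fixed nonzero multiple of $p\hat B_j-q\hat A_j$. Real vectors are isotropic along $\T_j$, so they project isomorphically onto $M_j^+$. The section is therefore transverse to zero, and $c_1(M_j^+)=\pm a_j\wedge b_j$. The sign comes from a local computation that is the same for all $j$.

Replacing $\ii$ by $-\ii$ exchanges $M_j^+$ and $M_j^-$, whose first Chern classes are opposite. So we can choose $\ii$ such that $c(M^+)=\prod_j(1+a_j\wedge b_j)=e^\theta$.
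\end{proof}

We fix this choice of $\ii$ from now on.

\begin{definition}
A \emph{relation} is a sequence of isotropic cycles $u_1,\dots,u_n$ and signs $\eps_1,\dots,\eps_n$ such that $t_{u_1}^{\eps_1}\cdots t_{u_n}^{\eps_n}=1$. It determines a loop of automorphisms of $M\to\T$,
\[
G(s)=t_{u_1}^{s\eps_1}\cdots t_{u_n}^{s\eps_n}\qquad(0\le s\le1).
\]
The \emph{bundle of the relation} is the bundle $V\to S^2\times\T$ with clutching function $G$.
\end{definition}

Each $G(s)$ preserves the Hermitian form, so $V=V^+\oplus V^-$ with both summands of rank $g$. Let $\xi$ generate $H^2(S^2;\Z)$, and write
\[
\ch(V^\pm)=\ch(M^\pm)+\xi\sum_{k=0}^gz_k^\pm .
\]
As $S^2\times\T$ is a product of spheres, its Chern characters are integral, so $z_k^\pm\in H^{2k}(\T;\Z)$. We abbreviate $z_k=z_k^+$.

\begin{lemma}\label{lemma:symmetry}
We have $z_0=0$, and $z_k^-=(-1)^{k+1}z_k$ for all $k$.
\end{lemma}

\begin{proof}
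The loop $G$ is constant at the trivial character, which gives $z_0=0$. The matrices of $G(s)$ and of $\pair{\cdot,\cdot}$ have real coefficients. So complex conjugation of coordinates defines an antilinear automorphism of $V$ covering $\chi\mapsto\chi^{-1}$, and it reverses the sign of $\ii\pair{x,x}$. Thus $V^-$ is the pullback of $\overline{V^+}$ under inversion of $\T$. Inversion acts trivially on even cohomology, while conjugation multiplies $\ch_{k+1}$ by $(-1)^{k+1}$.
\end{proof}

\begin{proposition}\label{proposition:chern}
Set $n_k=(-1)^k\,k!\int_\T z_k\,e^\theta$. Then
\[
n_1=\sum_{k\ge3}(k-2)\,n_k .
\]
\end{proposition}

\begin{proof}
For any bundle, $c=\exp\sum_{k\ge0}(-1)^kk!\,\ch_{k+1}$. Since $\xi^2=0$, Proposition \ref{proposition:Mplus} gives
\[
c(V^+)=e^\theta\Big(1+\xi\sum_k(-1)^kk!\,z_k\Big).
\]
The bundle $V^+$ has rank $g$, so
\begin{equation}\label{equation:first}
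0=\int_{S^2\times\T}c_{g+1}(V^+)=\sum_kn_k .
\end{equation}

Every $G(s)$ fixes $\delta$, so $\delta$ defines a section of $V$. This section is isotropic. Its coordinates are $1-b_j$ and $a_j-1$, so it is nonzero wherever $\chi\ne1$. Its positive component is thus a section of $V^+$ with no zeros outside $S^2\times\{1\}$. The Euler class $c_g(V^+)$ is consequently a multiple of the Poincar\'e dual of $S^2\times\{1\}$, and its product with $\theta$ vanishes:
\begin{equation}\label{equation:second}
0=\int_{S^2\times\T}\theta\,c_g(V^+)=\sum_k(g-k)\,n_k .
\end{equation}
Equations \eqref{equation:first} and \eqref{equation:second} give $\sum_k(k-2)n_k=0$. Finally $n_0=0$ by Lemma \ref{lemma:symmetry}.
\end{proof}

\section{Proof of Theorem \ref{theorem:A}}\label{section:A}

By Lemma \ref{lemma:genus} and Proposition \ref{proposition:form}(iv), Theorem \ref{theorem:A} is a special case of the following statement, in which the cycles need not come from simple curves.

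\begin{proposition}\label{proposition:main}
For any relation $(u_i,\eps_i)$, the Hermitian matrix $Q$ defined by \eqref{equation:Q} is invertible over $R[\frac12]$, and
\[
\sum_i\eps_i\,h(u_i)=\pm\sum_{m\ge2}(m-1)\,(2m)!\int_\T\ch_{2m}(Q^+)\,e^\theta .
\]
\end{proposition}

By Lemma \ref{lemma:symmetry}, the sum of $V^+$ and $V^-$ determines the classes $z_k$ with $k$ odd, and their difference determines those with $k$ even. We compute these separately and then apply Proposition \ref{proposition:chern}.

\para{Step 1: The odd classes}
We claim that
\begin{equation}\label{equation:odd}
z_1=\pm\sum_i\eps_i\,\beta(u_i),\qquad z_k=0\quad\text{for odd }k\ge3 .
\end{equation}
We use the following standard facts about $K_2$; see \cite[\S\S7--8]{milnor} and \cite[Chapters III and V]{weibel}.
\begin{enumerate}[(a)]
\item By the fundamental theorem for regular rings, $K_2(R)$ is generated modulo torsion by the Steinberg symbols $\{a,b\}$ with $a,b\in H$.
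\item Sending a Steinberg generator $x_{kl}(c)$ to the path of elementary matrices with entry $sc$, $0\le s\le1$, defines a homomorphism from $\St(R)$ to the universal cover of the identity component of $\GL(C(\T))$. It restricts to a map
\[
\operatorname{top}:K_2(R)\to\pi_1\GL(C(\T))=K^{-2}(\T).
\]
This takes $\{a,b\}$ to the product of the classes of $a$ and $b$ in $K^{-1}(\T)$, up to sign. Hence $\ch\operatorname{top}\{a,b\}=\pm a\wedge b$.
\item For a commutative ring $A$ there is a natural homomorphism $\operatorname{dlog}:K_2(A)\to\Omega^2_A$ taking $\{a,b\}$ to $\frac{da}a\wedge\frac{db}b$. If $ab=0$, then $[x_{kl}(a),x_{lk}(b)]$ is a Dennis--Stein symbol or its inverse, and its image is $\pm da\wedge db$.
\end{enumerate}
Let $\operatorname{loc}$ be the composite
\[
K_2(R)\to K_2(R/I^2)\xrightarrow{\operatorname{dlog}}\Omega^2_{R/I^2}\otimes_{R/I^2}\Z=\wedge^2H .
\]
It takes $\{a,b\}$ to $a\wedge b$. Since $\wedge^*H$ is torsion-free, (a) and (b) imply that
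\begin{equation}\label{equation:toploc}
\ch\circ\operatorname{top}=\pm\operatorname{loc}.
\end{equation}

For a column $v$ and a row $w$ of length $2g$ with $wv=0$, put $o=2g+1$ and
\[
X(v,w)=\Big[\prod_kx_{ko}(v_k),\ \prod_kx_{ok}(w_k)\Big]\in\St(R).
\]
Multiplying out shows that $X(v,w)$ lifts $(1+vw)\oplus1$, and that the path assigned to it in (b) is $(1+s^2vw)\oplus1$. Write $t_{u_i}=1+v^{(i)}w^{(i)}$ as in Section \ref{subsection:magnus}, and set
\[
\eta=\prod_{i=1}^nX(v^{(i)},\eps_iw^{(i)}).
\]
The relation says that $\eta\in K_2(R)$, and $\operatorname{top}(\eta)$ is the class of the loop $G(s^2)$. By Lemma \ref{lemma:symmetry},
\[
\ch\operatorname{top}(\eta)=\pm\sum_k(z_k^++z_k^-)=\pm2(z_1+z_3+z_5+\cdots).
\]

To compute $\operatorname{loc}(\eta)$, recall that all entries of $v^{(i)}$ and $w^{(i)}$ lie in $I$. For such $v,w$, the commutator $[x_{ko}(v_k),x_{ol}(w_l)]$ in $\St(R/I^2)$ equals $x_{kl}(v_kw_l)=1$ if $k\ne l$, and is central if $k=l$. So $X(v,w)$ reduces to $\prod_k[x_{ko}(v_k),x_{ok}(w_k)]$. By (c) and \eqref{equation:wdot},
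\[
\operatorname{loc}(\eta)=\pm\sum_i\eps_i\sum_k\dot v_k^{(i)}\wedge\dot w_k^{(i)}=\pm2\sum_i\eps_i\,\beta(u_i).
\]
Comparing degrees in \eqref{equation:toploc} gives \eqref{equation:odd}.

\para{Step 2: The even classes}
We claim that $Q$ is invertible and that
\begin{equation}\label{equation:even}
z_{2m}=\pm\tfrac12\ch_{2m}(Q^+)\qquad(m\ge1),
\end{equation}
with a sign independent of $m$.

Let $U:R^n\to M$ send the $i$th basis vector to $u_i$, and let $W:M\to R^n$ send $x$ to $(\pair{x,u_i})_i$. The matrix $WU$ has entries $\pair{u_j,u_i}$. It is skew-Hermitian with zero diagonal, so $WU=N-N^*$ with $N$ strictly upper triangular. Put $D=\operatorname{diag}(\eps_i)$ and $S=D-N$. Then $S$ is invertible, and
\[
Q=D-\tfrac12(N+N^*)=S+\tfrac12WU .
\]
Expanding the product that defines $G(s)$ gives
\[
G(s)=1+sU(D-sN)^{-1}W .
\]
The relation thus reads $US^{-1}W=0$. In particular $S^{-1}WU$ has square zero, so $S+cWU$ is invertible for every scalar $c$, and $U(S+cWU)^{-1}W=0$. Taking $c=\frac12$ shows that $Q$ is invertible over $R[\frac12]$.

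For $t\in[0,2]$ define
\[
s=\min(t,2-t),\qquad Q_t=D-\tfrac12\min(t,1)(N+N^*),\qquad S_t=Q_t-\tfrac s2WU .
\]
Then $S_t=D-tN$ for $t\le1$, and $S_t=S+\frac{1-s}2WU$ for $t\ge1$. Hence $S_t$ is always invertible, and
\[
G_t=1+sUS_t^{-1}W
\]
is the loop $G$ followed by a constant loop.

Give $M^\pm$ the positive definite form $\pm\ii\pair{\cdot,\cdot}$, and let $U_\pm:\C^n\to M^\pm$ be the components of $U$. In the rest of this paragraph and the next, upper and lower signs correspond. The restriction of $W$ to $M^\pm$ is $\mp\ii U_\pm^*$. With $P_\pm=U_\pm^*U_\pm$, we get
\[
S_t=Q_t+\tfrac{\ii s}2(P_+-P_-).
\]

Projection along $M^-$ identifies every maximal positive subspace with $M^+$, and likewise with the signs exchanged. So $V^\pm$ is obtained by clutching $M^\pm$ with the corresponding diagonal block of $G_t$, namely
\[
1\mp\ii s\,U_\pm S_t^{-1}U_\pm^* .
\]
For bundle maps $Y,Z$ in opposite directions, $1+YZ$ is invertible if and only if $1+ZY$ is, and the two have the same class in $K^{-1}$. Apply this to $Y=\sqrt s\,U_\pm$ and $Z=\mp\ii\sqrt s\,S_t^{-1}U_\pm^*$. These vanish at $t=0,2$, and so are defined over $S^1\times\T$. Setting $P=P_++P_-$, we find that $[V^\pm]-[M^\pm]\in K^{-2}(\T)\subset K^{-1}(S^1\times\T)$ is the class of the loop of invertible matrices
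\[
S_t^{-1}(S_t\mp\ii sP_\pm)=S_t^{-1}\big(Q_t\mp\tfrac{\ii s}2P\big).
\]

The difference of these two classes is represented by
\[
C_t=\big(Q_t+\tfrac{\ii s}2P\big)^{-1}\big(Q_t-\tfrac{\ii s}2P\big).
\]
A Hermitian matrix plus $\ii$ times a definite one is invertible. Since $P\ge0$, we may therefore deform $P$ linearly to the identity. We may then replace $Q_t$ by any path of Hermitian matrices from $D$ to $Q$. Take the broken line through $-1$. As $-1$ is invertible, $s$ can be deformed to vanish at the corner, and the loop splits into two loops. The first is independent of $\chi$. The second preserves the splitting $Q^+\oplus Q^-$. On $Q^-$ the path $Q_t$ remains negative definite, so scaling $s$ to zero contracts the loop. On $Q^+$, after deforming $Q$ to the identity, it is a scalar loop of degree $\pm1$.

Thus, up to sign and a class pulled back from a point, $C_t$ is the Bott class times $[Q^+]$. It follows that $z_k^+-z_k^-=\pm\ch_k(Q^+)$ for all $k\ge1$. Lemma \ref{lemma:symmetry} now gives \eqref{equation:even}.

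\para{Step 3: Comparison}
By \eqref{equation:odd}, $n_1=\pm\sum_i\eps_ih(u_i)$, and $n_k=0$ for odd $k\ge3$. Proposition \ref{proposition:chern} and \eqref{equation:even} then give
\[
\sum_i\eps_i\,h(u_i)=\pm\sum_{m\ge2}(2m-2)\,(2m)!\cdot\frac12\int_\T\ch_{2m}(Q^+)\,e^\theta .
\]
This proves Proposition \ref{proposition:main}, and with it Theorem \ref{theorem:A}. \qed

\section{Congruences for the Casson invariant: Theorem \ref{theorem:B}}\label{section:B}

We first extract a congruence from Proposition \ref{proposition:main}. We then show that each element of $\Mag_g$ gives rise to a relation, although its lifts to $\I_g^1$ need not be given as elements of $\ker r$.

\para{Step 1: Divisibility}
The class $e^\theta=\prod_j(1+a_j\wedge b_j)$ is integral. For $m\ge2$, the number $(2m)!$ is divisible by $24$, and $\ch_{2m}(Q^+)$ is divisible by $8$ by \eqref{equation:divisible}. Hence every relation satisfies
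\begin{equation}\label{equation:192}
\sum_i\eps_i\,h(u_i)\equiv0\pmod{192}.
\end{equation}
For $\phi\in\Mag_g^1$, Lemma \ref{lemma:genus} now shows that $d(\phi)$ is divisible by $6\cdot192=1152$.

\para{Step 2: Closed surfaces}

\begin{lemma}\label{lemma:closed}
Every element of $\Mag_g$ has a lift $\phi\in\I_g^1$ such that $r(\phi)$ is a product of transvections $t_{(1-a)\delta}$, with $a\in H$, and their inverses.
\end{lemma}

\begin{proof}
Every inner automorphism of $\bar\pi$ is induced by an element of the kernel of $\Mod_g^1\to\Mod_g$. So there is a lift $\phi\in\I_g^1$ that acts trivially on $\bar\pi/\bar\pi''$. For each $x\in\pi$, the element $\phi(x)x^{-1}$ then lies in the product of $\pi''$ and the normal closure of $\zeta$. Its lift lies in $R\delta$. Thus $r(\phi)x=x+\ell(x)\delta$ for all $x\in M$, where $\ell:M\to R$ is linear.

Since $r(\phi)$ preserves the form, Proposition \ref{proposition:form}(iii) gives
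\[
\ell(x)\,\overline{\partial y}=\partial x\,\overline{\ell(y)}\qquad(x,y\in M).
\]
Hence $\ell=c\,\partial$ for some $c=\bar c$ in the fraction field of $R$. Both $c(a_1-1)$ and $c(b_1-1)$ lie in $R$, and $a_1-1$ and $b_1-1$ are coprime in this unique factorization domain. Therefore $c\in R$.

Multiplying $\phi$ by the boundary twist adds $1$ to $c$, so we may assume that $c\in I$. A self-conjugate element of $I$ is an integral combination of the elements $(1-a)(1-\bar a)$ with $a\in H$. The lemma follows, because
\[
t_{(1-a)\delta}(x)=x+(1-a)(1-\bar a)\,\partial x\,\delta
\]
and the coefficients add under composition.
\end{proof}

Let $f,f'\in\I_g$ be as in Theorem \ref{theorem:B}, and let $\phi$ be the lift of $f'f^{-1}$ given by Lemma \ref{lemma:closed}. The cycles $(1-a)\delta$ lie in $I^2M$. Therefore $h((1-a)\delta)=0$ and $r(\phi)\equiv1\pmod{I^3}$.

By Lemma \ref{lemma:genus} we can write $\phi=\prod_iT_{\gamma_i}^{\eps_i}$ with $\gamma_i$ separating of genus $h_i$. This factorization of $r(\phi)$, followed by the inverse of the one in Lemma \ref{lemma:closed}, is a relation. So $\sum_i\eps_ih_i$ is divisible by $192$ by \eqref{equation:192}, and $\lambda_\iota(\phi)$ is divisible by $48$ by Lemma \ref{lemma:genus}. Finally $\lambda_\iota(f')=\lambda_\iota(\phi)+\lambda_\iota(f)$ by Theorem \ref{theorem:morita}(iv). \qed

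\begin{remark}
Theorem \ref{theorem:witt} and Step 2 of Section \ref{section:A} contribute only a factor of $4$ to the modulus. Proposition \ref{proposition:chern}, equation \eqref{equation:odd} and the integrality of the $z_k$ already give \eqref{equation:192} modulo $48$, and hence Theorem \ref{theorem:B} for $\lambda_\iota$ modulo $12$. This is enough for Theorem \ref{theorem:C}.
\end{remark}

\section{Applications to the Torelli group}\label{section:C}

We recall two results of Johnson. By \cite{johnsonBC}, the kernel of $\sigma$ on $\I_g$ is the intersection of the kernels of the maps $\lambda_\iota\bmod2$. The kernel of $\sigma$ on $\I_g^1$ is the preimage of its kernel on $\I_{g+1}$ under an inclusion $\Sigma_g^1\subset\Sigma_{g+1}$; the extra handle allows every quadratic form to be extended to one of Arf invariant zero. By \cite{johnsoniii}, for $g\ge3$ the commutator subgroup of $\I_g$ or of $\I_g^1$ is the intersection of $\ker\sigma$ with the kernel of the Johnson homomorphism.

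\medskip\noindent\emph{Proof of Theorem \ref{theorem:C}.}
By Theorem \ref{theorem:B}, every $\lambda_\iota$ is even on $\Mag_g$, so $\sigma(\Mag_g)=0$. If $\phi\in\Mag_g^1$, then $\phi(x)x^{-1}\in\pi''$ for all $x\in\pi$. The extension of $\phi$ by the identity therefore lies in $\Mag_{g+1}$, and so $\sigma(\phi)=0$.

By Lemmas \ref{lemma:genus} and \ref{lemma:closed}, every element of either Magnus kernel is a product of separating twists, and is thus killed by the Johnson homomorphism. Hence both Magnus kernels lie in the respective commutator subgroups. Dividing a group by a normal subgroup of its commutator subgroup does not change its abelianization, which gives the last assertion. \qed

\begin{thebibliography}{BMP26}

\bibitem[BC78]{bc} J.~Birman and R.~Craggs, \emph{The $\mu$-invariant of $3$-manifolds and certain structural properties of the group of homeomorphisms of a closed, oriented $2$-manifold}, Trans. Amer. Math. Soc. 237 (1978).

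\bibitem[BMP26]{bmp} T.~Brendle, D.~Margalit and A.~Putman, \emph{The kernel of the Birman--Craggs--Johnson homomorphism}, arXiv:2608.26001.

\bibitem[CF10]{churchfarb} T.~Church and B.~Farb, \emph{Infinite generation of the kernels of the Magnus and Burau representations}, Algebr. Geom. Topol. 10 (2010).

\bibitem[CP11]{cp} T.~Church and A.~Pixton, \emph{Separating twists and the Magnus representation of the Torelli group}, Geom. Dedicata 155 (2011); arXiv:0804.3633.

\bibitem[Fae22]{faes} Q.~Faes, \emph{Triviality of the $J_4$-equivalence among homology $3$-spheres}, Trans. Amer. Math. Soc. 375 (2022); arXiv:2105.14253.

\bibitem[Hai97]{hain} R.~Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. 10 (1997).

\bibitem[Joh80]{johnsonBC} D.~Johnson, \emph{Quadratic forms and the Birman--Craggs homomorphisms}, Trans. Amer. Math. Soc. 261 (1980).

\bibitem[Joh85a]{johnsonii} D.~Johnson, \emph{The structure of the Torelli group II}, Topology 24 (1985).

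\bibitem[Joh85b]{johnsoniii} D.~Johnson, \emph{The structure of the Torelli group III}, Topology 24 (1985).

\bibitem[KM85]{km} J.~Kaminker and J.~Miller, \emph{Homotopy invariance of the analytic index of signature operators over $C^*$-algebras}, J. Operator Theory 14 (1985).

\bibitem[Lus72]{lusztig} G.~Lusztig, \emph{Novikov's higher signature and families of elliptic operators}, J. Differential Geom. 7 (1972).

\bibitem[Mat61]{mattuck} A.~Mattuck, \emph{Symmetric products and Jacobians}, Amer. J. Math. 83 (1961).

\bibitem[Mey73]{meyer} W.~Meyer, \emph{Die Signatur von Fl\"achenb\"undeln}, Math. Ann. 201 (1973).

\bibitem[Mil71]{milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies 72, Princeton, 1971.

\bibitem[Mor89]{morita89} S.~Morita, \emph{Casson's invariant for homology $3$-spheres and characteristic classes of surface bundles I}, Topology 28 (1989).

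\bibitem[Mor91]{morita91} S.~Morita, \emph{On the structure of the Torelli group and the Casson invariant}, Topology 30 (1991).

\bibitem[Mor06]{morita06} S.~Morita, \emph{Cohomological structure of the mapping class group and beyond}, in Problems on mapping class groups and related topics, Proc. Sympos. Pure Math. 74 (2006); arXiv:math/0507308.

\bibitem[Ran73]{ranicki73} A.~Ranicki, \emph{Algebraic $L$-theory II: Laurent extensions}, Proc. London Math. Soc. 27 (1973).

\bibitem[Ran86]{ranicki86} A.~Ranicki, \emph{Algebraic and geometric splittings of the $K$- and $L$-groups of polynomial extensions}, in Transformation groups (Pozna\'n 1985), Lecture Notes in Math. 1217 (1986).

\bibitem[RW12]{rw} O.~Randal-Williams, \emph{Relations among tautological classes revisited}, Adv. Math. 231 (2012).

\bibitem[Suz02]{suzuki} M.~Suzuki, \emph{The Magnus representation of the Torelli group $\mathcal I_{g,1}$ is not faithful for $g\ge2$}, Proc. Amer. Math. Soc. 130 (2002).

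\bibitem[Wei13]{weibel} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math. Soc., 2013.

\end{thebibliography}

\end{document}
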